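\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{conjecture}[thm]{Conjecture}

\numberwithin{equation}{section}

\title[Weak type estimates by a fixed point argument]{Weak type commutator and Lipschitz estimates: a fixed point proof of the Nazarov--Peller conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Let $f:\mathbb{R}\to\mathbb{C}$ be Lipschitz and let $A,X,Y$ be self-adjoint elements of a semifinite von Neumann algebra $\mathcal{M}.$ We give a short proof of the inequalities
$$\|[f(A),B]\|_{1,\infty}\leq 2\sqrt2\,\|f'\|_{\infty}\|[A,B]\|_1,\quad B\in\mathcal{M},$$
$$\|f(X)-f(Y)\|_{1,\infty}\leq 2\sqrt2\,\|f'\|_{\infty}\|X-Y\|_1,$$
which Caspers, Potapov, Sukochev and Zanin established with an unspecified absolute constant. The proof rests on the spectral theorem and one application of the Banach contraction principle. It uses no Calder\'on--Zygmund theory, martingales or transference.
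\end{abstract}

\maketitle

\section{Introduction}

Write $L_p(H)$ for the Schatten--von Neumann class on a Hilbert space $H.$ A question going back to M.G. Krein \cite{Krein} asks whether, for a Lipschitz function $f$ and self-adjoint operators $X,Y,$ the inclusion $X-Y\in L_p(H)$ forces $f(X)-f(Y)\in L_p(H).$ For $p=1$ the answer is negative, by an example of Y.B. Farforovskaya \cite{Far}, and E.B. Davies \cite{Davies} showed that even $f(t)=|t|$ is a counterexample. For $1<p<\infty$ the answer is positive by a theorem of D. Potapov and F. Sukochev \cite{PS}, and the best constant is of order $p^2/(p-1)$ \cite{CMPS}. F. Nazarov and V. Peller \cite{NP} proposed the following substitute at $p=1,$ in which the target is the weak trace class.

\begin{conjecture}\label{conj}
There is an absolute constant $c$ such that
$$\|f(X)-f(Y)\|_{1,\infty}\leq c\|f'\|_{\infty}\|X-Y\|_1$$
for all Lipschitz $f:\mathbb{R}\to\mathbb{C}$ and all self-adjoint $X,Y\in B(H)$ with $X-Y\in L_1(H).$
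\end{conjecture}

Perturbations of rank one were treated in \cite{NP}, and the absolute value in \cite{CPSZabs}. The full conjecture was proved, in every semifinite von Neumann algebra, by M. Caspers, D. Potapov, F. Sukochev and D. Zanin \cite{CPSZ}; see \cite{CSZ} for commuting tuples. Their proof transfers the problem to a Fourier multiplier on $\mathbb{R}^2$ and then applies J. Parcet's noncommutative Calder\'on--Zygmund theorem \cite{Parcet}. The proof of that theorem has since been shortened by L. Cadilhac \cite{Cad} and by L. Cadilhac, J. Conde-Alonso and J. Parcet \cite{CCP}. Recently Y. Tian \cite{Tian} obtained weak type bounds for H\"ormander--Mikhlin Schur multipliers by means of block decompositions indexed by trees. Each of these arguments combines Cuculescu's martingale projections with an analysis over many scales.

\vspace{0.3cm}

We prove the main theorem of \cite{CPSZ} without these tools, and with an explicit constant. It is stated in terms of double operator integrals, which are recalled in the next section.

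\begin{thm}\label{main}
Let $\mathcal{M}$ be a semifinite von Neumann algebra and $A$ a self-adjoint operator affiliated with it. For every Lipschitz $f:\mathbb{R}\to\mathbb{C},$
$$\|T_{f^{[1]}}^{A,A}(V)\|_{1,\infty}\leq 2\sqrt2\,\|f'\|_{\infty}\|V\|_1,\quad V\in(L_1\cap L_2)(\mathcal{M}).$$
\end{thm}

The commutator and Lipschitz estimates, and with them Conjecture \ref{conj}, are deduced in Theorem \ref{final}. We do not claim that $2\sqrt2$ is optimal.

The idea is that the map $T_{f^{[1]}}^{A,A}$ is bounded on $L_2$ and sends $[A,W]$ to $[f(A),W],$ whose rank is at most twice that of $W.$ So one would like to write $V=G+[A,W]$ with $G$ small in $L_2$ and $W$ of small rank. Lemma \ref{decomposition} does this, up to a harmless shift of the commutator, by solving one nonlinear equation. The function $f$ plays no part in that step.

Approximation by an operator of small rank with a Hilbert--Schmidt error is already the strategy of \cite{NP} in the rank one case. The closest precedents for our decomposition are commutative. Y. Ouyang, D. Spector and C. Stockdale \cite{OSS} proved a dimension-free weak type bound for the Riesz transforms by replacing the Calder\'on--Zygmund decomposition with an obstacle problem; see also \cite{Ouhabaz}. R. Ba\~nuelos, M. Hormozi and A. Volberg \cite{BHV} developed this method for generators of positive contraction semigroups, using a shifted generator, truncation and a fixed point argument, and traced it to H. Brezis and W. Strauss \cite{BrSt}. The general scheme is thus theirs, and contractions of the kind used below are classical for variational inequalities \cite{LS}. What we add is that the scheme works in a von Neumann algebra, with the derivation $i[A,\cdot]$ as the generator, with truncation of singular values, and with the bound on the rank of a commutator in place of locality.

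\section{Preliminaries}

\subsection{General notation} Throughout, $\tau$ is a faithful normal semifinite trace on $\mathcal{M},$ and $E_A$ is the spectral measure of a self-adjoint operator $A.$ A $\tau$-measurable operator $x$ has the singular value function
$$\mu(t,x)=\inf\{\|x(1-p)\|_{\infty}:\ p\in\mathcal{M}\mbox{ a projection},\ \tau(p)\leq t\},\quad t>0.$$
This function is non-increasing, and for $a,b\in\mathcal{M}$ it satisfies (see \cite[Lemma 2.5]{FK})
\begin{equation}\label{mu}
\mu(t+s,x+y)\leq\mu(t,x)+\mu(s,y),\qquad \mu(t,axb)\leq\|a\|_{\infty}\|b\|_{\infty}\mu(t,x).
\end{equation}

\subsection{Non-commutative spaces} The spaces $L_p(\mathcal{M}),$ $1\leq p<\infty,$ and $L_{1,\infty}(\mathcal{M})$ are defined by the finiteness of
$$\|x\|_p=\tau(|x|^p)^{1/p}=\Big(\int_0^{\infty}\mu(t,x)^pdt\Big)^{1/p},\qquad \|x\|_{1,\infty}=\sup_{t>0}t\mu(t,x).$$
In particular,
\begin{equation}\label{chebyshev}
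\mu(t,x)\leq t^{-1/2}\|x\|_2.
\end{equation}
By \eqref{mu} and \eqref{chebyshev}, $\mu(t,x)\leq\mu(t-\delta,y)+\delta^{-1/2}\|x-y\|_2$ for $0<\delta<t.$ Hence
\begin{equation}\label{fatou}
x_n\to x\mbox{ in }L_2(\mathcal{M})\quad\Longrightarrow\quad\|x\|_{1,\infty}\leq\sup_n\|x_n\|_{1,\infty}.
\end{equation}
We write $\langle x,y\rangle=\operatorname{Re}\tau(x^*y)$ for the real inner product on $L_2(\mathcal{M}).$

\subsection{Double operator integrals} Let $A$ be self-adjoint and affiliated with $\mathcal{M}.$ Left and right multiplication by $E_A$ are commuting spectral measures on the Hilbert space $L_2(\mathcal{M}).$ For a Borel function $\xi$ which is bounded on ${\rm spec}(A)^2,$ the operator $T_{\xi}=T_{\xi}^{A,A}$ is by definition the integral of $\xi$ against their product (see \cite{BirSol,PSW}). By the spectral theorem:
\begin{itemize}
\item $\xi\mapsto T_{\xi}$ is linear and multiplicative, and $\|T_{\xi}\|_{L_2\to L_2}\leq\sup_{{\rm spec}(A)^2}|\xi|;$
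\item $T_{\xi}(V)=g(A)Vh(A)$ if $\xi(\lambda,\eta)=g(\lambda)h(\eta)$ with $g,h$ bounded on ${\rm spec}(A);$
\item $T_{\xi_n}(V)\to T_{\xi}(V)$ in $L_2(\mathcal{M})$ if $\xi_n\to\xi$ pointwise and boundedly.
\end{itemize}
For a Lipschitz function $f,$ let $f^{[1]}(\lambda,\eta)=\frac{f(\lambda)-f(\eta)}{\lambda-\eta}$ for $\lambda\neq\eta$ and, as in \cite{CPSZ}, $f^{[1]}(\lambda,\lambda)=0.$ We also use
$$f^{[1]}_{\varepsilon}(\lambda,\eta)=\frac{f(\lambda)-f(\eta)}{\lambda-\eta-i\varepsilon},\quad\varepsilon>0.$$
Then $|f^{[1]}_{\varepsilon}|\leq\|f'\|_{\infty},$ and $f^{[1]}_{\varepsilon}\to f^{[1]}$ at every point of $\mathbb{R}^2$ as $\varepsilon\to0.$

\section{A decomposition adapted to a commutator}

Fix $s>0.$ For $Z\in L_2(\mathcal{M})$ with polar decomposition $Z=u|Z|,$ put
$$P_s(Z)=u\min\{|Z|,s\}.$$
The following properties of this truncation are familiar for matrices (see e.g. \cite{CCS}).

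\begin{lem}\label{truncation}
Let $G=P_s(Z),$ $W=Z-G$ and $p=E_{|Z|}(s,\infty).$ Then
\begin{equation}\label{parts}
\|G\|_{\infty}\leq s,\quad s^2\tau(p)\leq\|G\|_2^2,\quad W=Wp,\quad G^*W\geq0,\quad WG^*\geq0.
\end{equation}
Moreover, $\|P_s(Z)-P_s(Z')\|_2\leq\|Z-Z'\|_2$ for all $Z,Z'\in L_2(\mathcal{M}).$
\end{lem}
\begin{proof}
We have $sp\leq|G|=\min\{|Z|,s\}\leq s$ and $W=u(|Z|-s)_+.$ Therefore $G^*W=s|W|$ and $WG^*=su|W|u^*,$ and \eqref{parts} follows. Note that $s\|W\|_1=\langle G,W\rangle<\infty.$

Split $Z'=G'+W'$ in the same way. Since $\|G'\|_{\infty}\leq s,$ we get $\langle G',W\rangle\leq s\|W\|_1=\langle G,W\rangle.$ Likewise $\langle G,W'\rangle\leq\langle G',W'\rangle.$ Adding, we obtain $\langle G-G',W-W'\rangle\geq0,$ so
$$\|G-G'\|_2^2\leq\langle G-G',Z-Z'\rangle\leq\|G-G'\|_2\|Z-Z'\|_2.\qedhere$$
\end{proof}

\begin{lem}\label{decomposition}
Let $A=A^*\in\mathcal{M},$ $V\in(L_1\cap L_2)(\mathcal{M})$ and $r>0.$ There exist $G,W\in L_2(\mathcal{M})$ such that
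$$V=G+W+i[A,W],\qquad\|G\|_2\leq r^{-1/2}\|V\|_1,\qquad\mu(r,W)=0.$$
\end{lem}
\begin{proof}
Assume $V\neq0$ and set $s=\|V\|_1/r.$ The map $x\mapsto x+i[A,x]$ on $L_2(\mathcal{M})$ has the inverse $R=T_{\rho},$ where $\rho(\lambda,\eta)=(1+i(\lambda-\eta))^{-1}.$ As $A$ is bounded,
$$\|1-R\|_{L_2\to L_2}\leq\sup_{\lambda,\eta\in{\rm spec}(A)}\frac{|\lambda-\eta|}{\sqrt{1+(\lambda-\eta)^2}}<1.$$
By Lemma \ref{truncation}, the map
$$Z\mapsto R(V)+(1-R)(P_s(Z))$$
is a strict contraction of $L_2(\mathcal{M}).$ Let $Z$ be its fixed point, and let $G,W,p$ be as in Lemma \ref{truncation}. The fixed point equation reads $W=R(V-G),$ that is,
$$V=G+W+i[A,W].$$

We pair this equality with $G.$ By \eqref{parts}, $\langle G,W\rangle\geq0,$ and
$$\tau(G^*[A,W])=\tau\big(A(WG^*-G^*W)\big)$$
is real, being the trace of a product of two self-adjoint operators. Thus $\langle G,i[A,W]\rangle=0,$ and
$$\|G\|_2^2\leq\langle G,V\rangle\leq s\|V\|_1=r^{-1}\|V\|_1^2.$$
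Finally, $\tau(p)\leq s^{-2}\|G\|_2^2\leq r$ and $W(1-p)=0,$ whence $\mu(r,W)=0.$
\end{proof}

\section{Proof of Theorem \ref{main} in the regularised case}

\begin{thm}\label{special}
If $A=A^*\in\mathcal{M},$ $f$ is Lipschitz and $\varepsilon>0,$ then
$$\|T_{f^{[1]}_{\varepsilon}}^{A,A}(V)\|_{1,\infty}\leq2\sqrt2\,\|f'\|_{\infty}\|V\|_1,\quad V\in(L_1\cap L_2)(\mathcal{M}).$$
\end{thm}
\begin{proof}
Write $T=T_{f^{[1]}_{\varepsilon}}^{A,A}$ and fix $r>0.$ Lemma \ref{decomposition}, applied to $A/\varepsilon,$ gives $V=G+W+\frac{i}{\varepsilon}[A,W].$ Since
$$f^{[1]}_{\varepsilon}(\lambda,\eta)\Big(1+\frac{i}{\varepsilon}(\lambda-\eta)\Big)=\frac{i}{\varepsilon}\big(f(\lambda)-f(\eta)\big),$$
we have
$$T(V)=T(G)+\frac{i}{\varepsilon}f(A)W-\frac{i}{\varepsilon}Wf(A).$$
By \eqref{mu}, the singular value function of each of the last two terms vanishes at $r.$ Using \eqref{mu} and \eqref{chebyshev}, we conclude that
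$$\mu(4r,T(V))\leq\mu(2r,T(G))\leq\frac{\|f'\|_{\infty}\|G\|_2}{\sqrt{2r}}\leq\frac{\|f'\|_{\infty}\|V\|_1}{\sqrt2\,r}.$$
Multiply by $4r$ and take the supremum over $r>0.$
\end{proof}

\section{Proof of the main results}

\begin{proof}[Proof of Theorem \ref{main}]
Let $h_n(\lambda)=\lambda\chi_{[-n,n]}(\lambda)$ and $A_n=h_n(A)\in\mathcal{M}.$ The functions $\xi_n(\lambda,\eta)=f^{[1]}_{1/n}(h_n(\lambda),h_n(\eta))$ converge to $f^{[1]}$ pointwise and boundedly. Since $E_{A_n}$ is the image of $E_A$ under $h_n,$
$$T_{f^{[1]}_{1/n}}^{A_n,A_n}(V)=T_{\xi_n}^{A,A}(V)\to T_{f^{[1]}}^{A,A}(V)\quad\mbox{in }L_2(\mathcal{M}).$$
Now apply Theorem \ref{special} and \eqref{fatou}.
\end{proof}

To pass to commutators we need a known identity (compare \cite[Theorem 7.4]{PSW} and \cite[Lemma 5.2]{CPSZ}). It is immediate when $B\in L_2(\mathcal{M}),$ and we include a proof for bounded $B.$

\begin{lem}\label{identity}
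Let $A=A^*\in\mathcal{M}$ and $B\in\mathcal{M},$ and suppose that $V=[A,B]$ belongs to $L_2(\mathcal{M}).$ Then $T_{f^{[1]}}^{A,A}(V)=[f(A),B]$ for each Lipschitz $f.$
\end{lem}
\begin{proof}
Put
$$K_{\varepsilon}=i\int_0^{\infty}e^{-\varepsilon t}e^{-itA}Ve^{itA}dt,\qquad B_{\varepsilon}=\varepsilon\int_0^{\infty}e^{-\varepsilon t}e^{-itA}Be^{itA}dt.$$
Both integrals converge in the norm of $\mathcal{M},$ and integration by parts gives $K_{\varepsilon}=B-B_{\varepsilon}.$ The first one also converges in $L_2(\mathcal{M}),$ where it equals $T_{\xi}(V)$ with $\xi(\lambda,\eta)=(\lambda-\eta-i\varepsilon)^{-1}.$ Consequently,
\begin{equation}\label{regular}
T_{f^{[1]}_{\varepsilon}}(V)=[f(A),K_{\varepsilon}]=[f(A),B]-[f(A),B_{\varepsilon}].
\end{equation}
We have $\|B_{\varepsilon}\|_{\infty}\leq\|B\|_{\infty}$ and $\|[A,B_{\varepsilon}]\|_{\infty}=\varepsilon\|K_{\varepsilon}\|_{\infty}\leq2\varepsilon\|B\|_{\infty}.$ So $\|[h(A),B_{\varepsilon}]\|_{\infty}\to0$ as $\varepsilon\to0$ for every polynomial $h,$ by the Leibniz rule, and then for $h=f,$ by the Weierstrass theorem. Thus the operator in \eqref{regular} tends to $T_{f^{[1]}}(V)$ in $L_2(\mathcal{M})$ and to $[f(A),B]$ in $\mathcal{M}.$ Both are limits in measure, so they coincide.
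\end{proof}

\begin{thm}\label{final}
Let $f:\mathbb{R}\to\mathbb{C}$ be Lipschitz. If $A=A^*\in\mathcal{M},$ $B\in\mathcal{M}$ and $[A,B]\in L_1(\mathcal{M}),$ then
$$\|[f(A),B]\|_{1,\infty}\leq2\sqrt2\,\|f'\|_{\infty}\|[A,B]\|_1.$$
If $X,Y\in\mathcal{M}$ are self-adjoint and $X-Y\in L_1(\mathcal{M}),$ then
$$\|f(X)-f(Y)\|_{1,\infty}\leq2\sqrt2\,\|f'\|_{\infty}\|X-Y\|_1.$$
\end{thm}
\begin{proof}
As $L_1(\mathcal{M})\cap\mathcal{M}\subset L_2(\mathcal{M}),$ Lemma \ref{identity} and Theorem \ref{main} yield the first inequality. For the second we use the customary matrix device. In $M_2(\mathcal{M})$ with the trace ${\rm Tr}\otimes\tau,$ take
$$A=\begin{pmatrix}X&0\\0&Y\end{pmatrix},\quad B=\begin{pmatrix}0&1\\0&0\end{pmatrix},\quad\mbox{so that}\quad[f(A),B]=\begin{pmatrix}0&f(X)-f(Y)\\0&0\end{pmatrix}.$$
Then $[f(A),B]$ and $[A,B]$ have the same singular value functions as $f(X)-f(Y)$ and $X-Y,$ respectively, and the first inequality applies.
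\end{proof}

\end{document}
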